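# The matroid intersection lattice and Seymour's gcd conjecture for dijoins

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove an analogue of Lovász's matching lattice theorem for matroid intersection. The differences of common bases generate twice every integer vector in their span. They generate every such vector unless one of the matroids has an $M(K_4)$ minor. The factor 2 also suffices for every face of the dijoin polytope and of the strong orientation polytope. We deduce that every weighted digraph with $n$ arcs has an optimal $1/k$-integral packing of dijoins for every even $k\ge 35n^8$. This proves Seymour's gcd conjecture for dijoins. We also settle the oracle complexity of the weighted non-zero common basis problem.

## 1. Introduction

For a nonempty face $F$ of a $0/1$ polytope in $\mathbb R^E$, define:

- $D(F)$, the linear span of $F-F$;
- $L(F)=D(F)\cap\mathbb Z^E$;
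- $\Lambda(F)$, the lattice generated by the differences of vertices of $F$.

The group $L(F)/\Lambda(F)$ is finite. Throughout, $n=|E|$.

### Previous results

**Common bases.** Lovász [13] showed that the perfect matchings of a graph generate twice every integer vector in their span, and that the factor 2 is needed only if there is a Petersen minor.

For matroid intersection, Rieder [14] determined the lattice when one matroid is a partition matroid with two classes. For arbitrary matroids, the results of Hörsch, Imolay, Mizutani, Oki and Schwarcz [11] imply that $L/\Lambda$ is a 2-group. To my knowledge, no constant bound on its exponent was known.

**Dijoins.** A *dicut* of a weakly connected digraph is a set $\delta^+(U)$, where $U$ is a nonempty proper vertex set with $\delta^-(U)=\emptyset$. A *dijoin* is an arc set meeting every dicut. For integer weights $w\ge0$, the maximum value of a fractional packing of dijoins equals the minimum weight of a dicut. Schrijver [15] showed that an integral optimal packing need not exist.

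Seymour made two conjectures about optimal packings in ideal clutters; see [16, §79.3e].

- The *dyadic conjecture* says that there is an optimal $1/k$-integral packing for some power of two $k$.
- The stronger *gcd conjecture* says that the greatest common divisor of all $k$ admitting such a packing is 1 or 2.

Guenin and Hwang [9] proved the dyadic conjecture for dijoins. Abdi, Cornuéjols, Liu and Silina [1] proved that $L(F)=\Lambda(F)$, with a lattice basis of vertices, for faces of the strong orientation polytope defined by cut constraints alone, under a mild divisibility condition. Liu and Silina [12] made this algorithmic. These results cover unweighted dijoins. They fail for general weights and general faces, and [1] leaves an extension to all faces as a conjecture.

### New results

Call a polytope $P\subseteq[0,1]^E$ *box-integral* if $kP\cap\{x:l\le x\le u\}$ has only integer vertices for all positive integers $k$ and all $l,u\in\mathbb Z^E$. These are the box-TDI $0/1$ polytopes [5]. We consider two types.

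- **Type M:** the convex hull of the common bases of two matroids on $E$. By Edmonds' theorem [7], this is the intersection of the two base polytopes, and it is box-integral.
- **Type C:** a box-integral polytope defined by $0\le x\le1$ and inequalities
$$\sum_{e\in S}x_e+\sum_{e\in T}(1-x_e)\ge1. \tag{1}$$

By the Edmonds–Giles theorem [8], type C includes the convex hull of all dijoins, where $S$ is a dicut and $T=\emptyset$. It also includes the strong orientation polytope of [1], where $S=\delta^+(U)$ and $T=\delta^-(U)$.

An *even tetrahedron* is a 3-dimensional face with exactly four vertices $v_1,\dots,v_4$ such that $v_1+v_2+v_3+v_4\in2\mathbb Z^E$.

**Theorem 1.** *Let $F$ be a nonempty face of a polytope of type M or C. Then $L(F)$ is generated by $\Lambda(F)$ and the vectors $\frac12(v_1+v_2-v_3-v_4)$ arising from the even tetrahedra in $F$. In particular,*
$$2L(F)\subseteq\Lambda(F).$$
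*In type M, if neither matroid has an $M(K_4)$ minor, then $L(F)=\Lambda(F)$.*

**Theorem 2.** *Let $P$ be of type M or C, let $t$ be a positive integer, and let $u\in tP\cap\mathbb Z^E$. For every even $k\ge35n^8$, the vector $ku$ is a sum of $kt$ vertices of $P$. In type M, if neither matroid has an $M(K_4)$ minor, this holds for every integer $k\ge35n^8$.*

**Corollary 3 (the gcd conjecture for dijoins).** *Let a digraph have $n$ arcs, integer weights $w\ge0$, and minimum dicut weight $\tau$. For every even $k\ge35n^8$, there are $k\tau$ dijoins, not necessarily distinct, that use each arc $e$ at most $kw_e$ times.*

*Proof.* We may assume $\tau>0$. Put $u_e=\min(w_e,\tau)$. Then $u/\tau$ lies in the convex hull of the dijoins, so Theorem 2 applies. ∎

In particular there is a dyadic optimal packing with denominator at most $70n^8$. I know of no earlier polynomial bound on the denominators for weighted dijoins or for common bases.

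The parity condition is necessary. The spanning trees of $K_4$ with one edge in each perfect matching are the four stars. They form an even tetrahedron, and $k\mathbf 1$ is a sum of stars only for even $k$. For dijoins, Schrijver's example has the same effect [1].

Davies and McDiarmid [6] asked whether their packing theorem for strongly base orderable matroids extends to base orderable matroids. Such matroids have no $M(K_4)$ minor, so Theorem 2 gives the $k$-fold version for all large $k$. For $k=1$, excluding $M(K_4)$ is not sufficient [4].

Section 6 answers a question of [11] on group-labelled common bases.

We do not prove that $k=2$ or $k=4$ suffices, that $\Lambda(F)$ is generated by affinely independent vertices, or that the gcd conjecture holds for every ideal clutter.

### Method

We start from the face-chain method of Alghasi, Guenin and Tunçel [2], which builds on [10]. Passing between a face and one of its facets changes the relevant lattice index in a way controlled by one slack value. They look for a single chain of faces whose slacks are powers of two.

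We apply this principle to all chains at once. An obstruction to $L=\Lambda$ descends to a minimal face, where it must be a multiple of the slack function of *every* facet. We show that this forces the face to be an even tetrahedron.

## 2. Circuits and facets

In this section $P$ is box-integral and $F$ is a face of dimension $d$. A *circuit* of $D(F)$ is a nonzero vector $g\in D(F)$ of minimal support, scaled so that $\|g\|_\infty=1$. Every vector of $D(F)$ supported within $\operatorname{supp}g$ is a multiple of $g$. The next lemma is known; see [5].

**Lemma 4.** *Every circuit of $D(F)$ has entries in $\{0,\pm1\}$.*

*Proof.* Let $g$ be a circuit, say with $g_e=1$. Scale a rational point of the relative interior of $F$ to obtain $k$ and an integer point $x$ with $x,x+g\in kF$. Consider the points $y\in kF$ that agree with $x$ outside $\operatorname{supp}g$ and satisfy $y_e=x_e+1$. They form a face of the intersection of $kP$ with an integer box. The only such point is $x+g$, so $g$ is integral. ∎

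Choose $J\subseteq E$ such that the projection $D(F)\to\mathbb R^J$ is bijective. For $j\in J$, let $g_j$ be the preimage of the $j$th unit vector. It has minimal support and an entry equal to 1, so it is a circuit by Lemma 4. Every $z\in D(F)$ satisfies
$$z=\sum_{j\in J}z_jg_j. \tag{2}$$
Thus the $g_j$ form a basis of $L(F)$, which we call a *fundamental basis*.

For a facet $F'$ of $F$, its *facet functional* is the surjective homomorphism $a:L(F)\to\mathbb Z$ with kernel $L(F')$. It is unique up to sign, and we extend it linearly to $D(F)$. With the inward sign and a vertex $v'$ of $F'$, the number $a(x-v')$ is the *slack* of $x$.

**Lemma 5.** *Every facet functional $a$ satisfies $|a(g)|\le1$ for all circuits $g$ of $D(F)$. Hence $|a(z)|\le d\|z\|_\infty$ for all $z\in D(F)$.*

*Proof.* The coordinates outside $\operatorname{supp}g$ have rank $d-1$ on $D(F)$. Let $J$ consist of $d-1$ independent ones and one element of $\operatorname{supp}g$. The resulting fundamental basis contains $\pm g$.

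Suppose that $i\ne j$ and that $a(g_i)$ and $a(g_j)$ are nonzero. The vector
$$h=a(g_j)g_i-a(g_i)g_j$$
spans the vectors of $D(F')$ that vanish on $J\setminus\{i,j\}$. It therefore has minimal support in $D(F')$. Lemma 4, applied to $F'$, gives $|h_i|=|h_j|$, that is, $|a(g_j)|=|a(g_i)|$.

So all nonzero values of $a$ on the basis have the same absolute value. This value is 1 because $a$ is surjective. The last assertion follows from (2). ∎

## 3. Critical faces

Let $\chi:L(F)\to\mathbb Q/\mathbb Z$ be a nonzero homomorphism that vanishes on $\Lambda(F)$. Call a face $G\subseteq F$ *critical* if it is minimal such that $\chi$ is nonzero on $L(G)$.

**Lemma 6.** *Let $G$ be a critical face of a box-integral polytope, with fundamental basis $g_1,\dots,g_d$. Then $d\ge2$, and:*

1. *$a(g_j)=\pm1$ for every facet functional $a$ of $G$ and every $j$;*
2. *$\chi(g_j)=\frac12$ for every $j$;*
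3. *the $g_j$ have pairwise disjoint supports.*

*Proof.* A vertex or an edge of a $0/1$ polytope has $L=\Lambda$, so $d\ge2$.

Let $a$ be a facet functional of $G$. By minimality, $\chi$ vanishes on $\ker a$. So there is a nonzero $\gamma_a\in\mathbb Q/\mathbb Z$ with
$$\chi(z)=a(z)\gamma_a\qquad(z\in L(G)). \tag{3}$$

Let $g$ be any circuit of $D(G)$. As $G$ is bounded, its facet functionals span the dual of $D(G)$, so one of them is nonzero on $g$. Lemma 5 and (3) give $\chi(g)\ne0$. Using (3) again, *every* facet functional is nonzero on $g$, and hence equals $\pm1$ there. This proves 1.

Choose signs so that $a(g_1)=1$ for all $a$. Then every $\gamma_a$ equals $\gamma:=\chi(g_1)$. Since $d\ge2$, there are distinct facet functionals $a,a'$, so $a(g_j)=-a'(g_j)$ for some $j$. By (3), $\gamma=-\gamma$, and so $\gamma=\frac12$. Thus $\chi$ equals $\frac12$ on every circuit, which proves 2.

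Suppose that $g_i$ and $g_j$, with $i\neq j$, are both nonzero at a coordinate $e$. One of $g_i\pm g_j$ vanishes at $e$. This vector spans the vectors of $D(G)$ vanishing on $(J\setminus\{i,j\})\cup\{e\}$, and it has an entry 1. It is therefore a circuit. But $\chi$ vanishes on it, a contradiction. ∎

Identify $J$ with $\{1,\dots,d\}$ and write $y=x|_J$. This projection maps $G$ bijectively onto a full-dimensional $0/1$ polytope $Q\subseteq\mathbb R^d$, and it maps $L(G)$ onto $\mathbb Z^d$. Lemma 6 and the minimality of $G$ give the following.

- **(Q1)** On $G$, each coordinate $x_e$ equals $0$, $1$, some $y_j$, or some $1-y_j$.
- **(Q2)** The coordinate sums of all vertices of $Q$ have the same parity. Call a $0/1$ point with this parity *admissible*.
- **(Q3)** Every facet of $Q$ has a normal vector in $\{\pm1\}^d$.
- **(Q4)** No proper face $Q'$ of $Q$ has a unit vector in $D(Q')$.

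A square has only two admissible points, so $d\ge3$. If $d=3$, then all four admissible points are vertices of $Q$. In that case $G$ is an even tetrahedron by (Q1), and $\frac12(v_1+v_2-v_3-v_4)=\pm g_j$ for some $j$. Hence
$$\chi\bigl(\tfrac12(v_1+v_2-v_3-v_4)\bigr)=\tfrac12. \tag{4}$$

## 4. Critical faces are tetrahedra

**Proposition 7.** *In type C, every critical face has dimension 3.*

*Proof.* Every facet of $Q$ is induced by an inequality defining $P$. By (Q1) and (Q3), this inequality is not a bound on one variable, so it has the form (1). By (Q1), on $[0,1]^d$ it reads
$$m+\sum_{j=1}^d c_j\,|y_j-o_j|\ge1,$$
where $o\in\{0,1\}^d$ and $m,c_1,\dots,c_d$ are nonnegative integers. By (Q3), all $c_j$ equal some $c\ge1$.

The facet has a vertex other than $o$. Equality at that vertex forces $m=0$ and $c=1$, and shows that the vertex differs from $o$ in exactly one coordinate. So $o$ is not admissible, and every admissible point satisfies the inequality.

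This holds for all facets, so $Q$ contains every admissible point. If $d\ge4$, the admissible points with $y_d=0$ affinely span that hyperplane. Then $y_d\ge0$ defines a facet, contrary to (Q3). ∎

For type M we use standard facts about the base polytope $B(N)$ of a matroid $N$ with ground set $K$ and rank function $r$.

- It is defined by $x(K)=r(K)$ and $x(A)\le r(A)$ for $A\subseteq K$.
- The sets that are tight at a point of $B(N)$ are closed under union and intersection.
- Each nonempty face is the base polytope of a direct sum of minors of $N$.
- $D(B(N))$ consists of the vectors that sum to zero on each connected component of $N$.

**Proposition 8.** *In type M, every critical face has dimension 3. If a critical face exists, one of the two matroids has an $M(K_4)$ minor.*

*Proof.* Let the matroids be $M_1$ and $M_2$.

**Step 1: reduction to one matroid.** Take a point in the relative interior of $G$, and let $B(N_i)$ be the smallest face of $B(M_i)$ containing it. Then
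$$G=B(N_1)\cap B(N_2),\qquad D(G)=D(B(N_1))\cap D(B(N_2)).$$

Form a bipartite multigraph $H$ whose nodes are the components of $N_1$ and of $N_2$. Each $e\in E$ is an edge joining the two components that contain it. Then $D(G)$ is the kernel of the incidence matrix of $H$, so its circuits are the cycles of $H$ with alternating signs.

By Lemma 6, the only circuits are $\pm g_1,\dots,\pm g_d$. So $H$ has exactly $d$ cycles $C_1,\dots,C_d$, and they are edge-disjoint. Two of them share at most one node, since otherwise their union would contain a further cycle.

Each facet of $G$ is induced by a rank inequality for a subset of a single component of $N_1$ or $N_2$. By (Q3), this component lies on every $C_j$. Therefore all facets come from the same component $K$.

The cycle $C_j$ has exactly two elements $p_j,q_j$ in $K$. We name them so that $x_{p_j}=y_j$ and $x_{q_j}=1-y_j$ on $G$. All other coordinates in $K$ are constant on $G$. In the matroid on $K$, contract those equal to 1 and delete those equal to 0. This gives a minor $N$ of $M_1$ or $M_2$, of rank $d$ on the elements $p_j,q_j$, with
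$$Q=\{y:(y,\mathbf 1-y)\in B(N)\}.$$

Call a set a *transversal* if it contains exactly one of $p_j,q_j$ for every $j$. By (Q3), every set $A$ whose inequality $x(A)\le r_N(A)$ induces a facet of $Q$ is a transversal.

**Step 2: adjacent vertices of $Q$ differ in exactly two coordinates.** Fix an edge of $Q$ and a coordinate $y_i$ that varies on it. Let $\mathcal A$ be the nonempty family of sets inducing facets that contain this edge. Put
$$X=\bigcap\{A\in\mathcal A:p_i\in A\},\qquad Y=\bigcup\{A\in\mathcal A:p_i\notin A\},$$
where an empty intersection is the ground set of $N$.

Both $X$ and $X\cap Y$ are tight along the edge, so $x(X\setminus Y)$ is constant there. Since $x_{p_i}$ varies, $X\setminus Y$ contains an element other than $p_i$. This element belongs to exactly the same members of $\mathcal A$ as $p_i$. These members are transversals, so the element is $p_j$ or $q_j$ with $j\ne i$.

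Accordingly, $\mathbf e_i-\mathbf e_j$ or $\mathbf e_i+\mathbf e_j$ is parallel to every facet containing the edge. It is therefore the direction of the edge.

**Step 3: $d=3$.** View the vertices of $Q$ as subsets of $\{1,\dots,d\}$. For a vertex $v$, let $\Gamma_v$ be the graph on $\{1,\dots,d\}$ in which $ij$ is an edge when $v\triangle\{i,j\}$ is a vertex of $Q$.

Reflect coordinates so that $v=\emptyset$. By Step 2, $Q$ then lies in the cone generated by the vectors $\mathbf e_i+\mathbf e_j$ with $ij\in\Gamma_v$. This has two consequences.

(a) For any vertex $u$ of $Q$, every element of $u\triangle v$ has a $\Gamma_v$-neighbour in $u\triangle v$.

(b) $\Gamma_v$ is a chordless cycle of odd length $d$.

To see (b), note that the generators span $\mathbb R^d$, so $\Gamma_v$ is not bipartite. The span of the generators along an odd cycle contains a unit vector. If that cycle missed some $i$, the face $y_i=0$ would violate (Q4). So every odd cycle has length $d$, and a chord would create a shorter odd cycle.

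Suppose $d\ge5$. We may assume that $\emptyset$ is a vertex and that $\Gamma_\emptyset$ is the cycle $1,2,\dots,d$.

The graph $\Gamma_{\{1,2\}}$ contains the edges $12$, $13$ and $2d$. By (b), it has no other edge at 1 or 2. Applying (a) to $u=\{3,4\}$ and the element 4 shows that it also contains $34$.

The graph $\Gamma_{\{2,3\}}$ contains $23$, $13$ and $24$, and so has no other edge at 2 or 3. Applying (a) to $u=\{1,d\}$ and the element $d$ shows that it contains $1d$.

Thus $\{1,2,3,d\}$ is a vertex of $Q$, and $3d$ is an edge of $\Gamma_{\{1,2\}}$. Now 3 has the neighbours $1,4,d$ in that graph, contradicting (b). Hence $d=3$.

**Step 4: $N\cong M(K_4)$.** The four admissible transversals are bases of $N$. The facets of the tetrahedron $Q$ are $x(A)\le2$, where $A$ runs over the other four transversals. By Step 1, those four sets have rank 2.

Any two elements from different pairs lie in an admissible transversal. Also $p_j$ and $q_j$ are not parallel, because swapping them turns a transversal basis into a non-basis. So $N$ is simple.

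Suppose $\{p_i,q_i,e\}$ has rank 2. Its closure contains the rank-2 transversal through $p_i,e$ and the one through $q_i,e$. It therefore contains $e$ and both pairs not containing $e$. This set includes a basis, a contradiction.

So $N$ is a simple rank-3 matroid on six elements with exactly four dependent triples, any two of which meet in one element. This is $M(K_4)$. ∎

**Proof of Theorem 1.** Let $\Lambda'$ be generated by $\Lambda(F)$ and the vectors from the even tetrahedra in $F$. If $\Lambda'\ne L(F)$, there is a nonzero homomorphism $\chi:L(F)\to\mathbb Q/\mathbb Z$ vanishing on $\Lambda'$. A critical face for $\chi$ has dimension 3 by Propositions 7 and 8. Then (4) contradicts the choice of $\chi$.

So $\Lambda'=L(F)$, and clearly $2\Lambda'\subseteq\Lambda(F)$. Finally, if $L(F)\ne\Lambda(F)$ in type M, a critical face exists, and Proposition 8 gives an $M(K_4)$ minor. ∎

## 5. From lattices to packings

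Let $P$ be of type M or C. We use two observations about a face $F$ of dimension $d$.

**Rounding.** For $p\in F$ and a positive integer $M$, there is a sum $s$ of $M$ vertices of $F$ with $\|Mp-s\|_\infty\le n$.

Indeed, write $p$ as a convex combination of at most $d+1$ vertices, multiply by $M$, and round the coefficients down. The discarded coefficients sum to an integer $f\le d$. Replace them by $f$ copies of any vertex of $F$. Both the discarded and the added vector lie in $[0,f]^E$.

**Depth.** There is $c\in F$ such that $c+z\in F$ for all $z\in D(F)$ with $\|z\|_\infty\le1/(2n^2)$.

Take $c$ to be the centroid of $d+1$ affinely independent vertices. Its slack at every facet is at least $1/(d+1)$. By Lemma 5, adding $z$ changes each slack by at most $1/(2n)$.

**Lemma 9.** *Every $z\in\Lambda(F)$ with $\|z\|_\infty\le2n$ is a sum of at most $16dn^4$ differences of vertices of $F$.*

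*Proof.* We use induction on $d$, the case $d=0$ being trivial. Let $F'$ be a facet with functional $a$, signed so that $a(z)\ge0$. Write
$$z=\delta_1+\dots+\delta_N+z',$$
where the $\delta_i$ are differences of vertices of $F$, $z'\in\Lambda(F')$, and $N$ is minimum. Lemma 5 gives $|a(\delta_i)|\le n$ and $a(z)\le2n^2$.

Put $\rho_i=\sum_{j>i}a(\delta_j)$ for $0\le i\le N$. Order the terms greedily so that $a(\delta_{i+1})$ has the sign of $\rho_i$ whenever $\rho_i\ne0$. Then $\rho_i$ strictly decreases until it enters $[-n,n]$, and it stays there afterwards.

Suppose some value occurs $d+1$ times among the $\rho_i$. This gives $d$ disjoint nonempty blocks of terms, each with sum in $L(F')$. By Theorem 1, $L(F')/\Lambda(F')$ is an $\mathbb F_2$-space of dimension at most $d-1$. So some nonempty collection of blocks has its sum in $\Lambda(F')$. Absorbing it into $z'$ contradicts the minimality of $N$. Hence
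$$N+1\le(2n^2-n)+d(2n+1)\le4n^2,$$
and so $\|z'\|_\infty\le6n^2$.

Let $M=12n^4$, and take $c\in F'$ as in Depth. Then $c+z'/M\in F'$. Apply Rounding in $F'$ to $c+z'/M$ and to $c$, obtaining sums $s_1,s_2$ of $M$ vertices each. The vector $z''=z'-(s_1-s_2)$ lies in $\Lambda(F')$ and satisfies $\|z''\|_\infty\le2n$.

We have written $z-z''$ as a sum of $N+M\le16n^4$ differences. Induction applied to $z''$ finishes the proof. ∎

**Proof of Theorem 2.** Let $G$ be the face containing $u/t$ in its relative interior, and let $v_0$ be a vertex of $G$. Then $u-tv_0\in L(G)$. Under either hypothesis on $k$, Theorem 1 gives
$$k(u-tv_0)\in\Lambda(G). \tag{5}$$

We first set aside vertices that can absorb any rounding error. Let $g_1,\dots,g_d$ be a fundamental basis of $L(G)$. By Theorem 1 and Lemma 9, $2g_j=\alpha_j-\beta_j$, where $\alpha_j$ and $\beta_j$ are sums of the same number, at most $16n^5$, of vertices of $G$. Choose at most $d$ differences $v_i-v_i'$ of vertices of $G$ that generate $\Lambda(G)/2L(G)$. Then
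$$\sigma=\sum_i(v_i+v_i')+n\sum_j(\alpha_j+\beta_j)$$
is a sum of $R\le2n+32n^7\le34n^7$ vertices of $G$.

Let $z\in\Lambda(G)$ with $\|z\|_\infty\le n$. For some index set $I$ and integers $m_j$,
$$z=\sum_{i\in I}(v_i-v_i')+\sum_j m_j(\alpha_j-\beta_j).$$
Equation (2) gives $2|m_j|\le n+d$, so $|m_j|\le n$. Therefore
$$\sigma+z\text{ is a sum of }R\text{ vertices of }G. \tag{6}$$

Now consider $p=(ku-\sigma)/(kt-R)$, a point of the affine hull of $G$. Let $a$ be an inward facet functional of $G$, and let $v'$ be a vertex of that facet. The number $a(u-tv')$ is a positive integer, and every vertex of $G$ has slack at most $n$. Hence
$$(kt-R)\,a(p-v')\ge k-nR>0.$$
So $p\in G$.

Rounding gives a sum $s$ of $kt-R$ vertices of $G$ such that $z=ku-\sigma-s$ has $\|z\|_\infty\le n$. By (5), $z\in\Lambda(G)$. By (6), $ku=s+(\sigma+z)$ is a sum of $kt$ vertices. ∎

## 6. Group-labelled common bases

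Let $\psi:E\to\Gamma$ be a labelling by an abelian group. A set is *non-zero* if its labels have nonzero sum. Matroids are given by independence oracles.

Hörsch et al. [11] showed that a non-zero common basis can be found in polynomial time if and only if $\Gamma$ has no element of order 2. They left open the complexity of finding one of minimum weight when $\Gamma$ has no such element.

**Theorem 10.** *For every nontrivial abelian group $\Gamma$, every deterministic algorithm that finds a minimum-weight non-zero common basis needs at least $\binom{2m}{m+1}$ oracle queries on some instance with $4m$ elements and $0/1$ weights.*

The proof adapts the hidden-basis technique of [3, 11]. We hide the only common basis of slack 1 with respect to one rank inequality.

*Proof.* Let $E=\{p_i,q_i:1\le i\le2m\}$ and $A=\{p_1,\dots,p_{2m}\}$. The second matroid is the partition matroid whose bases are the transversals of the pairs $\{p_i,q_i\}$. Let $\mathcal X$ be the family of transversals with exactly $m+1$ elements of $A$. No two members of $\mathcal X$ differ by a single exchange.

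For $\mathcal Y\subseteq\mathcal X$, let the bases of $M_{\mathcal Y}$ be the $2m$-sets that have at least $m$ elements of $A$ and are not in $\mathcal Y$. Then $M_\emptyset$ is a laminar matroid.

We check the exchange axiom for $M_{\mathcal Y}$. Take bases $B,B'$ and $e\in B\setminus B'$. We may assume $|B'\setminus B|\ge2$. Some $f\in B'\setminus B$ makes $B-e+f$ a basis of $M_\emptyset$. If this set lies in $\mathcal Y$, then $B-e$ has at least $m$ elements of $A$. Any other $f'\in B'\setminus B$ then gives a basis $B-e+f'$ of $M_\emptyset$ outside $\mathcal X$. So $M_{\mathcal Y}$ is a matroid.

Every single exchange from a member of $\mathcal X$ gives a basis of $M_{\mathcal X}$. Hence, for $X\in\mathcal X$, the oracles of $M_{\mathcal X}$ and $M_{\mathcal X\setminus\{X\}}$ differ only on $X$.

Give weight 1 to the elements of $A$ and weight 0 to the others. Fix $\gamma\ne0$ in $\Gamma$. Label every $p_i$ by $\gamma$ and every $q_i$ by 0, and then subtract $m\gamma$ from the labels of $p_1$ and $q_1$. A transversal of weight $m+j$ now has label $j\gamma$.

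If the first matroid is $M_{\mathcal X\setminus\{X\}}$, the unique optimal solution is $X$. If it is $M_{\mathcal X}$, then $X$ is infeasible. So on $M_{\mathcal X}$ a correct algorithm must query every member of $\mathcal X$. ∎
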